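\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Uniqueness and perfect simulation for nonlinear chains with infinite memory at the Dobrushin threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuous transition kernels on a finite alphabet which depend on the whole past and whose Dobrushin sum is at most $1$. We prove that uniqueness fails for such a kernel if and only if two compatible laws have mutually singular one-site marginals. When uniqueness holds, it comes with a rate of loss of memory, and it survives small perturbations, including those which raise the sum above $1$. On two letters, uniqueness fails only for an explicit family of linear kernels, and we give a perfect simulation algorithm for all the other kernels and their small perturbations. No linearity, monotonicity, positivity or tail condition is assumed. The threshold $1$ is optimal.
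\end{abstract}

\medskip
\noindent\textbf{keywords:} Chains with complete connections, Dobrushin condition, Coupling from the past, Finitary coding.

\section{Introduction and main definitions}

Let $G$ be a finite alphabet, and call \emph{past} an element $\bw=(w_{-1},w_{-2},\ldots)$ of the compact space $G^{-\Np}$. A \emph{kernel} $p$ assigns to each past a probability measure $p(\cdot|\bw)$ on $G$. All kernels in this paper are continuous in $\bw$ for the product topology.

\begin{definition}
A process $\mathbf{X}=\{X_n,n\in\Z\}$, or its law, is \emph{compatible} with $p$ if, for each $n\in\Z$, the conditional law of $X_n$ given $\mathbf{X}_{-\infty}^{n-1}=(X_{n-1},X_{n-2},\ldots)$ is $p(\cdot|\mathbf{X}_{-\infty}^{n-1})$. \emph{Uniqueness holds} for $p$ if there is exactly one compatible law.
\end{definition}

Stationarity is not part of the definition. For $r\in\Z$ we denote by $\mathbf{X}^{r,\bw}$ the process with $X^{r,\bw}_{r+1-k}=w_{-k}$, $k\geq1$, whose values at the sites $n>r$ are drawn successively from $p$, and we set $\mathbf{X}^{\bw}=\mathbf{X}^{0,\bw}$. By continuity, if $r_i\to-\infty$ and the pasts $\bw_i$ are arbitrary, every weak limit point of $\mathbf{X}^{r_i,\bw_i}$ is compatible (see \cite{FM05}). In particular compatible laws exist.

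Write $\|\mu-\nu\|=\frac12\sum_g|\mu(g)-\nu(g)|$ for the total variation distance. The influence of the lag $k$ and the \emph{Dobrushin sum} are
\[
\alpha_k(p)=\sup\{\|p(\cdot|\bv)-p(\cdot|\bw)\|: v_{-j}=w_{-j}\text{ for }j\neq k\},
\qquad D(p)=\sum_{k=1}^\infty\alpha_k(p).
\]
Changing one coordinate at a time and using continuity, one gets
\begin{equation}\label{lip}
\|p(\cdot|\bv)-p(\cdot|\bw)\|\leq\sum_{k=1}^\infty\alpha_k(p)\ind{v_{-k}\neq w_{-k}}.
\end{equation}
Fern\'andez and Maillard \cite{FM05} proved that $D(p)<1$ implies uniqueness. De Santis and Piccioni \cite{DP13} studied a family with $D(p)=1$, namely the \emph{linear kernels} on $G=\{-1,+1\}$,
\begin{equation}\label{linear}
p^\theta(g|\bw)=\frac12+\frac g2\sum_{k=1}^\infty\theta_kw_{-k},\qquad\sum_{k=1}^\infty|\theta_k|=1.
\end{equation}

\begin{definition}\label{coherent}
Let $A_\theta=\{k:\theta_k\neq0\}$. A kernel is \emph{coherent} if it has the form \eqref{linear} and, for some $s\in\{-1,+1\}$, one has $\sign(\theta_k)=s^{k/d}$ for all $k\in A_\theta$, where $d=\gcd(A_\theta)$.
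\end{definition}

The main theorem of \cite{DP13} gives uniqueness and a perfect simulation algorithm for a linear kernel which is not coherent, provided $d=1$ and $\sum_k(\sum_{m\geq k}|\theta_m|)^2<\infty$. In \cite{DP15} the same authors removed these two restrictions. More generally, they characterized uniqueness, and obtained perfect simulation, for the \emph{imitation kernels} $p(g|\bw)=\sum_k\theta_kP_k(w_{-k},g)$, where $\theta$ is a probability distribution and the $P_k$ are stochastic matrices on $G$. These kernels also satisfy $D(p)\leq1$. In both papers each value is obtained by looking at a single earlier site, so that the process can be traced back along random walks.

Our purpose is to treat \emph{all} kernels with $D(p)\leq1$, for which no such representation is available in general. We first state the obstructions to uniqueness. Part a) is known from \cite{DP13}.

\begin{theorem}\label{nonuniq}
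Let $G=\{-1,+1\}$.
\begin{itemize}
\item[a)] Uniqueness fails for every coherent kernel.
\item[b)] For each $c>1$ there is a kernel $p$ with $D(p)=c$ and $\min_{\bw}p(-1|\bw)>0$ for which uniqueness fails.
\end{itemize}
\end{theorem}

For the positive results we need a distance between kernels with finite Dobrushin sum,
\[
\Delta(p,p')=\sup_{\bw}\|p(\cdot|\bw)-p'(\cdot|\bw)\|+\sum_{k=1}^\infty|\alpha_k(p)-\alpha_k(p')|,
\]
and a rate function. Given a summable nonnegative sequence $\beta$, let $K,K_1,K_2,\ldots$ be i.i.d.\ with $P(K=k)$ proportional to $\beta_k$ (take $K=1$ if $\beta=0$). For $\lambda\in(0,1)$ and $n\in\Z$ put
\begin{equation}\label{psi}
\psi_{\beta,\lambda}(n)=E(\lambda^{\tau_n}),\qquad\tau_n=\min\{t\geq0:K_1+\cdots+K_t\geq n\}.
\end{equation}
This function decreases to $0$ as $n\to\infty$, however heavy the tail of $K$ may be. It decays exponentially if the tail does, and it is $O(n^{-a})$ if the tail is $O(n^{-a})$ (Lemma \ref{rates}). Our main result is the following.

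\begin{theorem}\label{main}
Let $G$ be any finite alphabet and let $D(p)\leq1$. The following are equivalent:
\begin{itemize}
\item[i)] uniqueness holds for $p$;
\item[ii)] no two compatible laws have mutually singular marginals at the origin;
\item[iii)] there is $n\geq1$ such that, for all pasts $\bv,\bw$, the laws of $X_n^{\bv}$ and $X_n^{\bw}$ are not mutually singular.
\end{itemize}
If they hold, there are $\varepsilon>0$ and $\lambda\in(0,1)$ such that every kernel $p'$ with $\Delta(p,p')\leq\varepsilon$ has a unique compatible law $\mu'$. Moreover the processes drawn from $p'$ satisfy, for all $n\geq0$ and $L\geq1$,
\begin{equation}\label{memory}
\sup_{\bw}\|\mathcal{L}(X^{\bw}_{n+1},\ldots,X^{\bw}_{n+L})-\mu'_{[1,L]}\|\leq2L\,\psi_{\alpha(p'),\lambda}(n),
\end{equation}
where $\mu'_{[1,L]}$ is the marginal of $\mu'$ on the window $[1,L]$.
\end{theorem}

On two letters the criterion becomes explicit, and the unique law can be sampled exactly.

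\begin{theorem}\label{binary}
Let $G=\{-1,+1\}$ and $D(p)\leq1$. Then uniqueness holds if and only if $p$ is not coherent. In this case there are $\varepsilon>0$ and $\lambda\in(0,1)$ such that, for every kernel $p'$ with $\Delta(p,p')\leq\varepsilon$, the algorithm of Section \ref{simulation} stops a.s.\ and returns an exact sample of the unique $p'$-compatible process on $[1,L]$. The number $R_L$ of sites it uses to the left of the window satisfies
\begin{equation}\label{depth}
P(R_L>t)\leq2\sum_{n=1}^L\psi_{\alpha(p'),\lambda}(t+n),\qquad t\geq0.
\end{equation}
The compatible process is a finitary coding of an i.i.d.\ sequence of uniform random variables.
\end{theorem}

Here a finitary coding is a map commuting with the shift, in which each output symbol is a.s.\ determined by finitely many inputs.

Let us compare these statements with each other and with earlier work. Condition iii) depends only on the set where $p$ vanishes, and it holds with $n=1$ if some letter has positive probability after every past. So for positive kernels the strict inequality in the criterion of \cite{FM05} can be replaced by $D(p)\leq1$. By Theorem \ref{nonuniq} b), no larger constant can replace $1$ in Theorems \ref{main} and \ref{binary}. That the criterion of \cite{FM05} leaves little room for improvement was already shown by an example of Hulse \cite{Hulse}. For imitation kernels, iii) is necessarily equivalent to the irreducibility and aperiodicity conditions of \cite{DP15}. In that case our additions are the stability under nonlinear perturbations and the bound \eqref{memory}.

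For a concrete new case, take $\sum_k|\theta_k|=1$, $\max_k|\theta_k|\leq\frac12$, $1\leq c<\frac32$, and
\[
p(+1|\bw)=\frac14+\frac c2\,\Big|\sum_{k=1}^\infty\theta_kw_{-k}\Big|.
\]
Here $\alpha_k(p)=c|\theta_k|$, so $D(p)=c\geq1$. This function of $\bw$ is even and not constant. Hence $p$ is neither an imitation kernel nor one of the attractive kernels for which Gallo and Takahashi \cite{GT14} proved that uniqueness implies perfect simulation. Its $n$-th variation is $c\sum_{k>n}|\theta_k|$ for large $n$. This can tend to zero arbitrarily slowly, in which case the criteria based on variations \cite{CFF,JO03,BCJO} do not apply. For every such $\theta$, Theorem \ref{binary} gives uniqueness and perfect simulation for $c=1$ and for all $c>1$ close enough to $1$.

Section \ref{obstructions} contains the proof of Theorem \ref{nonuniq} and two facts about linear kernels. Theorem \ref{main} is proved in Section \ref{uniqueness}. The algorithm, the proof of Theorem \ref{binary} and some final comments are in Section \ref{simulation}.

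\section{Coherent kernels, percolation and nonuniqueness}\label{obstructions}

In this section $G=\{-1,+1\}$. The first lemma explains the special role of the kernels \eqref{linear}.

\begin{lemma}\label{rigid}
If $D(p)\leq1$ and $p(+1|\cdot)$ takes both the values $0$ and $1$, then $p$ has the form \eqref{linear}.
\end{lemma}

\begin{proof}
Write $f=p(+1|\cdot)$ and $\alpha_k=\alpha_k(p)$, and let $f(\bu)=1$, $f(\bv)=0$. By \eqref{lip}, $\sum_k\alpha_k=1$, and $v_{-k}=-u_{-k}$ whenever $\alpha_k>0$. Comparing any $\bw$ with $\bv$ and with $\bu$ we get
\[
f(\bw)\leq\sum_k\alpha_k\ind{w_{-k}=u_{-k}},\qquad 1-f(\bw)\leq\sum_k\alpha_k\ind{w_{-k}\neq u_{-k}}.
\]
The two right-hand sides add up to $1$, so both inequalities are equalities. This is \eqref{linear} with $\theta_k=\alpha_ku_{-k}$.
\end{proof}

In \cite{DP13} the lack of coherence is expressed by two paths with the same endpoints and opposite signs. We need a version in which the paths have no other site in common.

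\begin{lemma}\label{twolags}
If $p^\theta$ is not coherent, there are distinct $k_1,k_2\in A_\theta$ such that
\begin{equation}\label{opposite}
\sigma_1^{\ell/k_1}=-\sigma_2^{\ell/k_2},\qquad\text{where }\sigma_i=\sign(\theta_{k_i}),\quad\ell=\operatorname{lcm}(k_1,k_2).
\end{equation}
\end{lemma}

\begin{proof}
Since $d=\gcd(A_\theta)$, there is $k_1\in A_\theta$ with $k_1/d$ odd. The condition in Definition \ref{coherent} fails for $s=\sigma_1$, so some $k_2\in A_\theta$ has $\sigma_2=-\sigma_1^{k_2/d}$, and necessarily $k_2\neq k_1$. The integer $e=\gcd(k_1,k_2)/d$ divides $k_1/d$, hence is odd. Therefore $\ell/k_2=k_1/(de)$ is odd, while $\ell/k_1=k_2/(de)$ has the parity of $k_2/d$. This gives \eqref{opposite}.
\end{proof}

The kernels in Theorem \ref{nonuniq} b) come from oriented percolation on $\Z$. The next proof is the classical second moment argument for oriented percolation (see \cite{CD83}).

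\begin{proposition}\label{percolation}
For each $c>1$ there is a probability distribution $\{b_k,k\in\Np\}$, with $0<cb_k<1$, having the following property. If the arcs $(n,n-k)$, $n\in\Z$, $k\in\Np$, are declared open independently with probabilities $cb_k$, then with positive probability an infinite open oriented path starts from $0$.
\end{proposition}

\begin{proof}
For $\gamma\in(0,1)$ define $b_k$ by $\sum_kb_kz^k=1-(1-z)^\gamma$. Then $0<b_k\leq\gamma$ and $\sum_kb_k=1$. Give an arc $e=(n,n-k)$ the weight $b(e)=b_k$, and an oriented path $\xi$ the product $b(\xi)$ of the weights of its arcs. The total weight $u_n$ of the paths from $0$ to $-n$ has generating function $(1-z)^{-\gamma}$. Thus $u_0=1$ and
\[
u_n=\frac\gamma n\prod_{j=1}^{n-1}\Big(1+\frac\gamma j\Big)\leq\gamma\exp(\gamma)\,n^{\gamma-1},\qquad n\geq1.
\]
Hence $\rho=\sum_{n\geq0}u_n^2$ tends to $1$ as $\gamma\to0$. Fix $\gamma$ so small that $\rho<c$ and $c\gamma<1$.

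Let $W_t$ be the number of open paths with $t$ arcs starting from $0$. Then $E(W_t)=c^t$ and, summing over pairs of paths with $t$ arcs starting from $0$,
\[
c^{-2t}E(W_t^2)=\sum_{\xi,\xi'}b(\xi)b(\xi')\prod_{e\in\xi\cap\xi'}\frac1{c\,b(e)}.
\]
Consider the pairs with exactly $j$ common arcs. Both paths move to the left, so they meet these arcs in the same order, and we cut the paths there. Each common arc is preceded by a pair of possibly empty subpaths with the same endpoints, and summing over such pairs gives a factor at most $\rho$. Summing over the common arc itself gives $\sum_kb_k^2/(cb_k)=1/c$. The numbers of arcs in the two final pieces are determined by the earlier pieces, so the final pieces contribute at most $1$. Consequently
\[
c^{-2t}E(W_t^2)\leq\sum_{j\geq0}(\rho/c)^j,
\]
and the Cauchy--Schwarz inequality gives $P(W_t>0)\geq1-\rho/c$ for all $t$. These events decrease in $t$. Since a.s.\ only finitely many open arcs leave each site, K\"onig's lemma provides an infinite open path on their intersection.
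\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniq}]
a) Let $x_n=s^{\lfloor n/d\rfloor}$. Then $\theta_kx_{n-k}=|\theta_k|x_n$ for all $k$ and $n$, so the point masses at $\mathbf{x}$ and at $-\mathbf{x}$ are both compatible.

b) With the $b_k$ of Proposition \ref{percolation}, let
\begin{equation}\label{perckernel}
p(-1|\bw)=\prod_{k:\,w_{-k}=+1}(1-cb_k).
\end{equation}
This function is continuous and bounded below by $\prod_k(1-cb_k)>0$, and $\alpha_k(p)=cb_k$. The process identically equal to $-1$ is compatible. Now set $X_n=+1$ if an infinite open path starts from $n$, and $X_n=-1$ otherwise. Then $X_n=-1$ exactly when all the arcs $(n,n-k)$ with $X_{n-k}=+1$ are closed. The arcs leaving $n$ are independent of $\mathbf{X}_{-\infty}^{n-1}$, so $\mathbf{X}$ is compatible too, and $P(X_0=+1)>0$.
\end{proof}

\section{Disagreement processes and uniqueness}\label{uniqueness}

We begin with the properties of the function $\psi=\psi_{\beta,\lambda}$ defined in \eqref{psi}. Conditioning on $K_1$ gives
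\begin{equation}\label{recursion}
\psi(n)=1\quad(n\leq0),\qquad\psi(n)=\lambda\sum_{k=1}^\infty P(K=k)\,\psi(n-k)\quad(n\geq1).
\end{equation}

\begin{lemma}\label{rates}
The function $\psi$ is nonincreasing and tends to $0$. For $n,N\geq1$,
\begin{equation}\label{psibounds}
\psi(n)\leq\sum_{t=1}^\infty t\lambda^tP(K\geq n/t),\qquad
\sum_{n=1}^N\psi(n)\leq\frac\lambda{1-\lambda}\,E(K\wedge N).
\end{equation}
If $s>0$ and $\lambda E(e^{sK})\leq1$, then $\psi(n)\leq e^{-sn}$.
\end{lemma}

\begin{proof}
The first assertion holds because $\tau_n\uparrow\infty$ a.s. If $\tau_n=t\geq1$, one of $K_1,\ldots,K_t$ is at least $n/t$, which gives the first bound. At most $K_t\wedge N$ integers $n\in[1,N]$ have $\tau_n=t$, which gives the second. The last assertion follows from \eqref{recursion} by induction.
\end{proof}

When two chains are coupled optimally at each step, \eqref{lip} shows that their disagreement probabilities satisfy $q_n\leq\sum_k\alpha_kq_{n-k}$. If $\sum_k\alpha_k=1$ this inequality is satisfied by constants and gives no decay. The next lemma, on which both positive theorems rest, recovers a strict contraction. The reason is that, if the inequality were nearly an equality, a single disagreement would have a definite chance of producing a long run of disagreements, and such a run would be very likely to continue. So, if runs can always be broken, the inequality must lose an amount \emph{proportional} to $q_n$.

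\begin{lemma}\label{key}
Let $\alpha$ be a nonnegative sequence with $\sum_k\alpha_k\leq1$, and let $d$ be the gcd of its support ($d=1$ if $\alpha=0$). Let $m\geq1$ and $\kappa\in(0,1)$. There are $\varepsilon>0$ and $\lambda\in(0,1)$, depending only on $\alpha,m,\kappa$, with the following property.

Let $\beta$ be a nonnegative sequence with $\sum_k|\beta_k-\alpha_k|\leq\varepsilon$. Let $\{\F_n,n\geq0\}$ be a filtration, and let $Q_n$, $n\in\Z$, be $\{0,1\}$-valued and $\F_{n\vee0}$-measurable. Assume that, a.s.,
\begin{align}
P(Q_n=1|\F_{n-1})&\leq\sum_{k=1}^\infty\beta_kQ_{n-k},&&n\geq1,\tag{A}\\
P(Q_{n+d}=Q_{n+2d}=\cdots=Q_{n+md}=1|\F_n)&\leq1-\kappa,&&n\geq0.\tag{B}
\end{align}
Then $P(Q_n=1)\leq2\psi_{\beta,\lambda}(n)$ for all $n$.
\end{lemma}

\begin{proof}
Put $q_n=P(Q_n=1)$. If $\sum_k\alpha_k<1$, take $\varepsilon=(1-\sum_k\alpha_k)/2$ and $\lambda=1-\varepsilon$. Then $\sum_k\beta_k\leq\lambda$, and (A) and \eqref{recursion} give $q_n\leq\psi_{\beta,\lambda}(n)$ by induction. From now on $\sum_k\alpha_k=1$.

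We first choose the constants. Let $S$ be the set of finite sums of elements of the support of $\alpha$, including $0$. It consists of multiples of $d$, and it contains all the sufficiently large ones. For $j\geq1$ let
\[
a_j=\sum_{k:\,j-k\in S}\alpha_k\quad\text{if }j\in S,\qquad a_j=1\quad\text{if }j\notin S.
\]
Then $0<a_j\leq1$ and $a_j\to1$. Choose a positive multiple $N$ of $d$ so large that all multiples of $d$ from $N$ on belong to $S$ and, with $M=N+md$,
\[
\prod_{j=N+1}^Ma_j\geq1-\frac\kappa2.
\]
Finally set
\[
\pi=\prod_{j=1}^Na_j,\qquad c_0=\frac{\kappa\pi}6,\qquad\varepsilon=c_02^{-M-2},\qquad\lambda=\frac{1+\varepsilon}{1+2\varepsilon}.
\]

For $n\geq1$ let
\[
Z_n=\sum_k\beta_kQ_{n-k}-P(Q_n=1|\F_{n-1}),\qquad z_n=E(Z_n)=\sum_k\beta_kq_{n-k}-q_n.
\]
By (A), $Z_n\geq0$. We claim that
\begin{equation}\label{loss}
\sum_{j=1}^Mz_{n+j}\geq c_0\,q_n,\qquad n\geq0.
\end{equation}
Fix $n\geq0$, and for $j\geq0$ consider the event
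\[
H_j=\{Q_{n+i}=1\text{ for all }i\in S\cap[0,j]\}\in\F_{n+j}.
\]
These events decrease in $j$, and $P(H_0)=q_n$. If $j\in S$ and $j\geq1$, then $\sum_k\beta_kQ_{n+j-k}\geq a_j-\varepsilon$ on $H_{j-1}$. Since $Z_{n+j}\geq0$, we obtain
\[
P(H_j)=E\Big[\mathbf{1}_{H_{j-1}}\Big(\sum_k\beta_kQ_{n+j-k}-Z_{n+j}\Big)\Big]
\geq a_jP(H_{j-1})-\varepsilon q_n-z_{n+j}.
\]
The resulting lower bound on $P(H_j)$ holds also for $j\notin S$, because then $H_j=H_{j-1}$. Put $\zeta=M\varepsilon q_n+\sum_{j=1}^Mz_{n+j}$. Iterating from $0$ to $N$, and then from $N$ to $M$, we get
\[
P(H_N)\geq\pi q_n-\zeta,\qquad P(H_M)\geq\Big(1-\frac\kappa2\Big)P(H_N)-\zeta.
\]
On the other hand (B), applied at time $n+N$, gives $P(H_M)\leq(1-\kappa)P(H_N)$. Therefore
\[
\zeta\geq\frac\kappa2P(H_N)\geq\frac\kappa2(\pi q_n-\zeta),
\]
so that $\zeta\geq\kappa\pi q_n/(2+\kappa)\geq2c_0q_n$. Since $M\varepsilon\leq c_0$, \eqref{loss} follows.

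To turn \eqref{loss} into a contraction, we average over the future. For $n\in\Z$ let
\[
h_n=\sum_{i=0}^\infty2^{-i-1}q_{n+i}\in[0,1].
\]
For $n\geq1$, \eqref{loss} and the nonnegativity of the $z_i$ give
\[
c_0h_n\leq\sum_{j=1}^M\sum_{i=0}^\infty2^{-i-1}z_{n+i+j}
\leq2^{M+1}\sum_{i=0}^\infty2^{-i-1}z_{n+i}
=2^{M+1}\Big(\sum_k\beta_kh_{n-k}-h_n\Big).
\]
This reads $(1+2\varepsilon)h_n\leq\sum_k\beta_kh_{n-k}$. Since $\sum_k\beta_k\leq1+\varepsilon$, with $K$ as in \eqref{psi} we have
\[
h_n\leq\lambda\sum_kP(K=k)\,h_{n-k},\qquad n\geq1.
\]
By \eqref{recursion} and induction, $h_n\leq\psi_{\beta,\lambda}(n)$ for all $n$. The proof is complete, because $q_n\leq2h_n$.
\end{proof}

We apply the lemma to the usual maximal coupling. For probability measures $\mu,\nu$ on $G$ let
\[
\mathcal{C}(\mu,\nu)(g,h)=\ind{g=h}\min\{\mu(g),\nu(g)\}+\frac{(\mu(g)-\nu(g))^+(\nu(h)-\mu(h))^+}{\|\mu-\nu\|},
\]
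where the last term is $0$ if $\mu=\nu$. This is a coupling of $\mu$ and $\nu$ with mass $\|\mu-\nu\|$ off the diagonal. The last term is at most $\|\mu-\nu\|$, so $\mathcal{C}$ is continuous, and hence uniformly continuous. Moreover $\mathcal{C}(\mu,\nu)=\mu\otimes\nu$ when $\|\mu-\nu\|=1$.

Let $P^p_{\bv,\bw}$ be the law of the pair $(\mathbf{X},\widetilde{\mathbf{X}})$ which has pasts $\bv,\bw$ at the sites $n\leq0$, and in which, for $n\geq1$, $(X_n,\widetilde X_n)$ is drawn from
\[
\mathcal{C}\big(p(\cdot|\mathbf{X}_{-\infty}^{n-1}),\,p(\cdot|\widetilde{\mathbf{X}}_{-\infty}^{n-1})\big).
\]
Its two marginals are the laws of $\mathbf{X}^{\bv}$ and $\mathbf{X}^{\bw}$.

\begin{lemma}\label{runs}
Suppose that $p$ satisfies condition iii) of Theorem \ref{main}, and let $d$ be defined from $\alpha(p)$ as in Lemma \ref{key}. There are $m\geq1$, $\kappa\in(0,1)$ and $\eta>0$ such that
\begin{equation}\label{runbound}
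P^{p'}_{\bv,\bw}(X_{jd}\neq\widetilde X_{jd},\ j=1,\ldots,m)\leq1-\kappa
\end{equation}
for all $\bv,\bw$ and all kernels $p'$ with $\sup_{\bu}\|p'(\cdot|\bu)-p(\cdot|\bu)\|\leq\eta$.
\end{lemma}

\begin{proof}
If iii) holds for $n$, it holds for $n+1$: extend each of the two pasts by a letter of positive probability. So it holds for $n=md$ for some $m\geq1$. Let $\Phi(\bv,\bw)$ be the left-hand side of \eqref{runbound} for $p'=p$.

Suppose that $\Phi(\bv,\bw)=1$. By \eqref{lip}, $p(\cdot|\bu)$ depends only on $u_{-d},u_{-2d},\ldots$. Thus the conditional law of $(X_{jd},\widetilde X_{jd})$ given the previous values is $\mathcal{C}(\mu_j,\nu_j)$, where $\mu_j$ is a function of $(X_{id})_{i<j}$ and $\nu_j$ is a function of $(\widetilde X_{id})_{i<j}$. For $1\leq j\leq m$ we have $X_{jd}\neq\widetilde X_{jd}$ a.s., so a.s.\ $\|\mu_j-\nu_j\|=1$ and this conditional law is $\mu_j\otimes\nu_j$. By induction on $j\leq m$, the vectors $(X_d,\ldots,X_{jd})$ and $(\widetilde X_d,\ldots,\widetilde X_{jd})$, indexed by multiples of $d$, are independent. Then $X_{md}$ and $\widetilde X_{md}$ are independent and a.s.\ different, so their laws are mutually singular. This contradicts iii).

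Hence $\Phi<1$ everywhere. Being a finite sum of finite products of continuous functions, $\Phi$ is continuous, so by compactness $\Phi\leq1-2\kappa$ for some $\kappa>0$. By the uniform continuity of $\mathcal{C}$ we can choose $\eta$ so that replacing $p$ by $p'$ changes each coupled transition by at most $\kappa/(md)$ in total variation. The event in \eqref{runbound} involves $md$ transitions, so its probability changes by at most $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly i) implies ii). If iii) fails, then for each $n\geq1$ there are pasts $\bv_n,\bw_n$ with
\[
\sum_{g\in G}P(X_0^{-n,\bv_n}=g)\,P(X_0^{-n,\bw_n}=g)=0.
\]
Along a subsequence both processes converge weakly to compatible laws. The identity passes to the limit, so ii) fails. Thus ii) implies iii).

Assume iii). Take $m,\kappa,\eta$ from Lemma \ref{runs}, and then $\varepsilon,\lambda$ from Lemma \ref{key} with $\alpha=\alpha(p)$. We may decrease $\varepsilon$ so that $\varepsilon\leq\eta$. Let $\Delta(p,p')\leq\varepsilon$ and $\beta=\alpha(p')$. Under $P^{p'}_{\bv,\bw}$, with the natural filtration of the pair, put $Q_n=\ind{X_n\neq\widetilde X_n}$. Condition (A) is \eqref{lip} for $p'$. Condition (B) is \eqref{runbound}, applied to the two pasts reached at time $n$. By Lemma \ref{key} and a union bound, the processes drawn from $p'$ satisfy
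\begin{equation}\label{twopasts}
\|\mathcal{L}(X^{\bv}_{n+1},\ldots,X^{\bv}_{n+L})-\mathcal{L}(X^{\bw}_{n+1},\ldots,X^{\bw}_{n+L})\|\leq2L\,\psi_{\beta,\lambda}(n)
\end{equation}
for all $\bv,\bw$.

For every $n\geq0$, the marginal of a $p'$-compatible law on any window of $L$ consecutive sites is a mixture over $\bv$ of the laws of $(X^{\bv}_{n+1},\ldots,X^{\bv}_{n+L})$. Letting $n\to\infty$ in \eqref{twopasts} shows that all compatible laws coincide, and averaging \eqref{twopasts} over $\bv$ gives \eqref{memory}. The choice $p'=p$ gives i).
\end{proof}

\section{Perfect simulation and conclusions}\label{simulation}

Let again $G=\{-1,+1\}$, and let $\{U_n,n\in\Z\}$ be i.i.d.\ and uniform on $[0,1)$. Given a kernel $p'$, we construct all the processes $\mathbf{X}^{r,\bw}$ from these variables by the rule
\begin{equation}\label{rule}
X_n=+1\quad\Longleftrightarrow\quad U_n<p'(+1|\mathbf{X}_{-\infty}^{n-1}),\qquad n>r.
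\end{equation}

\begin{definition}
Intervals $I_1,\ldots,I_\ell\subset[0,1)$ of positive length form a \emph{forcing pattern} for $p'$, with value $g_0\in G$, if $U_1\in I_1,\ldots,U_\ell\in I_\ell$ imply that $X_\ell^{\bw}=g_0$ for every past $\bw$.
\end{definition}

\begin{lemma}\label{forcing}
If $D(p)\leq1$ and $p$ is not coherent, there are $\eta>0$ and a pattern which is forcing, with the same value, for all kernels $p'$ with $\sup_{\bw}\|p'(\cdot|\bw)-p(\cdot|\bw)\|\leq\eta$.
\end{lemma}

\begin{proof}
Put $J(+1)=[0,\eta)$ and $J(-1)=[1-\eta,1)$, with $\eta$ to be chosen. For $p'$ as in the statement, the rule \eqref{rule} gives
\begin{equation}\label{push}
p(g|\mathbf{X}_{-\infty}^{n-1})\geq2\eta\ \text{ and }\ U_n\in J(g)\quad\Longrightarrow\quad X_n=g.
\end{equation}
If $\min_{\bw}p(g_0|\bw)>0$ for some $g_0$, let $2\eta$ be this minimum and take $\ell=1$, $I_1=J(g_0)$.

Otherwise $p=p^\theta$ by Lemma \ref{rigid}. Take $k_i,\sigma_i,\ell$ from Lemma \ref{twolags}, and let $2\eta=\min\{|\theta_{k_1}|,|\theta_{k_2}|\}$. Define
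\[
I_{jk_i}=J\big(\sigma_i^{\ell/k_i-j}\big),\qquad i=1,2,\quad j=1,\ldots,\ell/k_i,
\]
and let the remaining intervals be $[0,1)$. The only index which is assigned twice is $\ell$, and both assignments are $J(+1)$.

Suppose that $U_j\in I_j$ for $j=1,\ldots,\ell$. By \eqref{opposite}, whatever the past is, $X_0=\sigma_i^{\ell/k_i}$ for one of the two indices $i$. Now
\[
p^\theta(g|\bw)=\sum_{k\in A_\theta}|\theta_k|\ind{\sign(\theta_k)w_{-k}=g},
\]
so at time $n$ the letter $\sigma_iX_{n-k_i}$ has $p$-probability at least $2\eta$. By \eqref{push} and induction on $j$, $X_{jk_i}=\sigma_i^{\ell/k_i-j}$ for $j\leq\ell/k_i$. In particular $X_\ell=+1$, so the pattern is forcing with value $+1$.
\end{proof}

The algorithm is a coupling from the past \cite{PW96} in which an extra symbol $*$ marks the values not yet known. This is the bounding chain method \cite{Huber,BMM}. It has been used for chains with infinite memory by De Santis, Laxa and L\"ocherbach \cite{DLL}, who prove termination under conditions on the decay of the dependence on the past. Here termination will follow from Lemmas \ref{key} and \ref{forcing}.

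For $\mathbf{y}\in\{-1,+1,*\}^{-\Np}$, let $\underline f(\mathbf{y})$ and $\overline f(\mathbf{y})$ be the minimum and the maximum of $p'(+1|\bw)$ over the pasts $\bw$ which agree with $\mathbf{y}$ wherever $\mathbf{y}$ is not $*$. These two functions and a forcing pattern $(I_1,\ldots,I_\ell;g_0)$ are the only inputs.

\medskip
\noindent\emph{Algorithm for sampling the window $[1,L]$}
\begin{itemize}
\item[1.] Set $r=0$ and draw $U_1,\ldots,U_L$.
\item[2.] Set $Y_n=*$ for all $n\leq r$.
\item[3.] For $n=r+1,\ldots,L$, in this order, apply the first rule whose condition holds:
\begin{itemize}
\item[a.] if $n-\ell\geq r$ and $U_{n-\ell+j}\in I_j$ for $j=1,\ldots,\ell$, set $Y_n=g_0$;
\item[b.] if $U_n<\underline f(\mathbf{Y}_{-\infty}^{n-1})$, set $Y_n=+1$;
\item[c.] if $U_n\geq\overline f(\mathbf{Y}_{-\infty}^{n-1})$, set $Y_n=-1$;
\item[d.] in all other cases set $Y_n=*$.
\end{itemize}
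\item[4.] If none of $Y_1,\ldots,Y_L$ is $*$, set $R_L=-r$, output $(Y_1,\ldots,Y_L)$ and stop.
\item[5.] Otherwise draw $U_r$, keeping the variables already drawn, set $r\leftarrow r-1$ and go to 2.
\end{itemize}

For the autoregressive kernels $p'(+1|\bw)=F(\sum_k\theta_kw_{-k})$ of \cite{CFF}, with $F$ increasing, the two bounds in step 3 are simply the values of $F$ at $\sum_{k:\,y_{-k}\neq*}\theta_ky_{-k}\mp\sum_{k:\,y_{-k}=*}|\theta_k|$. Rule 3a cannot be omitted: for a linear kernel the other rules alone would produce only stars.

\begin{proof}[Proof of Theorem \ref{binary}]
If $p$ is coherent, uniqueness fails by Theorem \ref{nonuniq}. Suppose that it is not. Take $\eta$ and the pattern from Lemma \ref{forcing}, and let $\kappa\in(0,1)$ be the product of the lengths of its intervals. Take $d,\varepsilon,\lambda$ from Lemma \ref{key}, with $\alpha=\alpha(p)$ and $m=\ell$, and decrease $\varepsilon$ so that $\varepsilon\leq\eta$. Let $\Delta(p,p')\leq\varepsilon$ and $\beta=\alpha(p')$. For any $r\in\Z$, denote by $\mathbf{Y}^r$ the sequence defined by steps 2 and 3, continued for all $n>r$.

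By induction on $n$, if $Y_n^r\neq*$ then $X_n^{r,\bw}=Y_n^r$ for all $\bw$. For rule 3a this is the forcing property. For rules 3b and 3c it follows from \eqref{rule}, because by the induction hypothesis the past of $\mathbf{X}^{r,\bw}$ agrees with that of $\mathbf{Y}^r$ outside the stars. If $r'\leq r$, then $\mathbf{X}^{r',\bw}=\mathbf{X}^{r,\bw'}$, where $\bw'$ is the past reached at time $r$. Therefore
\begin{equation}\label{sound}
Y_n^r\neq*\quad\Longrightarrow\quad X_n^{r',\bw}=Y_n^r\ \text{ for all }r'\leq r\text{ and all }\bw.
\end{equation}

Put $Q_n=\ind{Y_n^0=*}$ and $\F_n=\sigma(U_1,\ldots,U_n)$. A star at $n\geq1$ requires $U_n$ to lie between the bounds $\underline f$ and $\overline f$ computed from the past of $\mathbf{Y}^0$. These bounds are $\F_{n-1}$-measurable, and by \eqref{lip} they differ by at most $\sum_k\beta_kQ_{n-k}$. This proves (A). Next, let $n\geq0$. The event that the pattern occurs on the $\ell$ sites ending at $n+\ell d$ is independent of $\F_n$, has probability $\kappa$, and implies $Q_{n+\ell d}=0$. This proves (B). By Lemma \ref{key} and translation invariance,
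\begin{equation}\label{stars}
P(Y_n^r=*)\leq2\psi_{\beta,\lambda}(n-r).
\end{equation}
A union bound with $r=-t$ gives \eqref{depth}, so the algorithm stops a.s.

By \eqref{sound} and \eqref{stars}, a.s.\ for each $n$ the value $X_n^{r,\bw}$ is, for all sufficiently negative $r$, equal to a value $X_n$ which depends neither on $r$ nor on $\bw$. The process $\mathbf{X}$ is compatible with $p'$, being a limit of the $\mathbf{X}^{r,\bw}$. Any compatible law is, for every $r$, the law of $\mathbf{X}^{r,\mathbf{W}}$ for a suitable random past $\mathbf{W}$ independent of the $U_n$. Letting $r\to-\infty$, we see from \eqref{sound} and \eqref{stars} that it agrees with the law of $\mathbf{X}$ on every finite window. So uniqueness holds, and by \eqref{sound} the output of the algorithm is $(X_1,\ldots,X_L)$. Finally, the map $\mathbf{U}\mapsto\mathbf{X}$ commutes with the shift, and $X_n$ is determined by $U_{r+1},\ldots,U_n$ as soon as $Y_n^r\neq*$. Hence this map is a finitary coding.
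\end{proof}

For the kernels of \cite{DP13}, the depth of the past used by the algorithm is optimal up to a constant factor, in the following sense.

\begin{proposition}\label{optimal}
Let $p^\theta$ be linear and not coherent, and let $P(K=k)=|\theta_k|$. With $\lambda$ as in Theorem \ref{binary}, for all $N\geq1$,
\[
E(R_1\wedge N)\leq\frac{2\lambda}{1-\lambda}\,E(K\wedge N).
\]
Conversely, consider any joint construction of the processes $\mathbf{X}^{-t,\bw}$, $t\geq0$, and any nonnegative integer random variable $R$ such that $X_1^{-t,\bw}$ does not depend on $\bw$ on the event $\{R\leq t\}$. Then $E(R\wedge N)\geq\frac12E(K\wedge N)$. In particular, $E(R_1)<\infty$ if and only if $\sum_kk|\theta_k|<\infty$.
\end{proposition}

\begin{proof}
By \eqref{depth}, $P(R_1\geq n)\leq2\psi_{|\theta|,\lambda}(n)$, so the upper bound follows from \eqref{psibounds}.

For the lower bound let $\delta_n=\sup_{\bw}|E(X_n^{\bw})|$, $n\geq1$. By symmetry $E(X_n^{-\bw})=-E(X_n^{\bw})$, so
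\[
|E(X_n^{\bw})|=\tfrac12\big|E\big(X_1^{1-n,\bw}-X_1^{1-n,-\bw}\big)\big|\leq P(R\geq n).
\]
Thus $\delta_n\leq P(R\geq n)$. By \eqref{linear},
\[
E(X_n^{\bw})=\sum_{k<n}\theta_kE(X_{n-k}^{\bw})+\sum_{k\geq n}\theta_kw_{n-k-1}.
\]
Choosing $\bw$ so that the last sum equals $P(K\geq n)$, we get
\[
P(K\geq n)\leq\delta_n+\sum_{k<n}|\theta_k|\delta_{n-k}.
\]
Summing over $n\leq N$ gives $E(K\wedge N)\leq2\sum_{n\leq N}\delta_n\leq2E(R\wedge N)$. By \eqref{sound} this applies to $R=R_1$, and the last assertion follows by letting $N\to\infty$.
\end{proof}

We close with two limits of these results. First, the radius $\varepsilon$ in Theorems \ref{main} and \ref{binary} cannot be chosen independently of $p$, even among kernels with $D(p)=1$. Indeed, replace $c$ by $1$ in \eqref{perckernel}, keeping the same $b_k$. The new kernel has Dobrushin sum $1$ and satisfies iii), and it lies within distance $2(c-1)$ of a kernel for which uniqueness fails.

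Second, on three or more letters we have proved the uniqueness criterion and the error bound \eqref{memory}, but we have not constructed a coupling from the past. The binary proof uses the fact that the probability of a star is at most the diameter, in total variation, of the set of possible transition laws. This fails on three letters, where the uniform laws on the three two-point subsets are at mutual distance $\frac12$ but have no common part. We do not know whether, on every finite alphabet, uniqueness and $D(p)\leq1$ imply that the compatible process is a finitary coding of an i.i.d.\ sequence.

\end{document}
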